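\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand\cA{\mathcal{A}}
\newcommand\cO{\mathcal{O}}
\newcommand\PP{\mathbb{P}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\Db{\mathbf{D}^{\mathrm{b}}}
\newcommand\Kzero{\mathrm{K}_0}
\DeclareMathOperator\ch{ch}
\DeclareMathOperator\Mat{Mat}
\DeclareMathOperator\Num{Num}
\DeclareMathOperator\Pic{Pic}
\DeclareMathOperator\SL{SL}
\DeclareMathOperator\td{td}
\DeclareMathOperator\tr{tr}

\title{Rationality of noncommutative surfaces finite over their center with exceptional collections of length at most 11}
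\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The classification of Euler forms of surface type in rank~4 led to the construction of new noncommutative surfaces, as maximal orders on the blowup of~$\PP^2$ in a point. We show that, among terminal orders with a full exceptional collection, these Euler forms have no other realisations. More generally, we prove that a terminal order with nontrivial Brauer class and a full exceptional collection of length at most~11 is rational: it is a blowup, outside the ramification, of an order with anticanonical ramification on a rational surface.

Only the Grothendieck group is used, and for this stronger statement the bound~11 is optimal. The counterexamples in length~12 are quaternion orders which are derived equivalent to Dolgachev surfaces. The same construction gives arbitrarily many conic bundles over rational surfaces which are pairwise non-birational, and whose Clifford components are equivalent.
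\end{abstract}

\tableofcontents

\section{Introduction}
A full exceptional collection describes the derived category of a (noncommutative) surface by a finite amount of linear algebra. This suggests classifying such surfaces in two steps: first list the possible Euler forms, and then find all the surfaces with a given Euler form.

For collections of length~4 the first step was carried out by de Thanhoffer de V\"olcsey and Van den Bergh \cite{dTVdB}. Besides the Euler form~(A) of~$\PP^1\times\PP^1$ they found one form~$(\mathrm{B}_m)$ for every~$m\in\mathbb{N}$, and for~$m\geq2$ it does not come from an exceptional collection on a commutative surface. Belmans and Presotto \cite{BP} realised these forms by pulling back a maximal order on~$\PP^2$ to the blowup in a point where the order is Azumaya. For~$m=2$ there is a second construction, as a noncommutative~$\PP^1$-bundle, and Belmans, Presotto and Van den Bergh \cite{BPVdB} proved that it gives the same surfaces.

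This leaves the question whether there are any others. Its commutative counterpart is Orlov's conjecture that a surface with a full exceptional collection is rational; see \cite{LZ1,LZ2} for collections of line bundles and for collections in three blocks. In the commutative case the Euler form does not detect rationality. Every surface of general type with~$p_g=q=0$ has an exceptional basis of its numerical Grothendieck group \cite{Vial}, and on some Barlow surfaces such a basis lifts to an exceptional collection of length~11 whose complement is a phantom \cite{BGKS}. One might expect a similar supply of fake rational surfaces among maximal orders.

The goal of this paper is to show that there is none in length at most~11. We work with terminal orders, which are the smooth models of noncommutative surfaces finite over their center in the minimal model program of Chan and Ingalls \cite{CI}. The main result is theorem~\ref{theorem:main}:
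\begin{quote}
\emph{If a terminal order with nontrivial Brauer class has a full exceptional collection of length at most~11, then up to Morita equivalence it is obtained from an order on a rational surface, ramified along an anticanonical divisor, by blowing up points outside the ramification.}
\end{quote}
We do not assume that the order is del Pezzo or that its center is rational, and the exceptional objects can be arbitrary complexes. It follows that the construction of \cite{BP} gives all terminal orders with a full exceptional collection of type~$(\mathrm{B}_m)$ for~$m\geq 2$ (corollary~\ref{corollary:four}). It also follows that in rank~5 there are Euler forms of surface type which no such collection realises (corollary~\ref{corollary:five}).

The idea is to compare two versions of Noether's formula. In section~\ref{section:noether} we prove one for Euler forms with an exceptional basis, which bounds the degree of the order from above. In section~\ref{section:orders} we show that the center has~$p_g=q=0$, and that the ramification consists of curves of arithmetic genus~1. If the order is not rational, the usual Noether formula on the center then bounds the degree from below, and this bound is multiplied by the square of the index of the Brauer class. In section~\ref{section:classification} we show that the two are incompatible in length at most~11.

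In section~\ref{section:dolgachev} we explain what changes in length~12, by writing Dolgachev surfaces as quaternion orders on rational surfaces. This has an application to threefolds. Elagin, Schneider and Shinder \cite{ESS} showed that in many cases the birational class of a geometrically rational surface over a perfect field is determined by the pieces of its canonical semiorthogonal decomposition. Theorem~\ref{theorem:conic} shows that for conic bundles over rational surfaces the pieces of the standard decomposition do not determine the birational class.

\paragraph{Conventions}
We work over~$\CC$. Surfaces are smooth, projective and connected, and~$\Num S$ is the group of divisors on~$S$ modulo numerical equivalence. For an order~$\cA$ we write~$\Db(\cA)$ and~$\Kzero(\cA)$ for the bounded derived category and the Grothendieck group of coherent right modules.

\section{Noether's formula for Euler forms}
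\label{section:noether}
For a surface with~$p_g=q=0$ whose numerical Grothendieck group has rank~$N$, Noether's formula reads~$K^2=12-N$. Perling \cite{Perling} and Kuznetsov \cite{Kuz17} studied this identity from the point of view of exceptional bases, and Kuznetsov calls its failure the defect. We need an exact expression for the defect, without a parity assumption on the canonical class. In section~\ref{subsection:transvections} we factor the Serre automorphism into transvections, as is done in \cite{HT}. In section~\ref{subsection:winding} we compute the winding number of this factorisation.

\subsection{Euler forms and transvections}
\label{subsection:transvections}
Let~$\Lambda$ be a free abelian group with an integral bilinear form~$\chi$ and an \emph{exceptional basis}~$\epsilon_1,\dotsc,\epsilon_N$, i.e.~$\chi(\epsilon_i,\epsilon_i)=1$ and~$\chi(\epsilon_i,\epsilon_j)=0$ for~$i>j$. The Serre automorphism~$s$ is defined by~$\chi(a,sb)=\chi(b,a)$. We consider the following conditions on a homomorphism~$v=(r,d)\colon\Lambda\to\ZZ^2$ with~$r$ surjective, and a rational number~$\kappa$:
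\begin{description}
\item[(S1)] $\chi(a,b)-\chi(b,a)=\det(v(a),v(b))=r(a)d(b)-d(a)r(b)$;
\item[(S2)] $v(sa)=(r(a),d(a)-\kappa r(a))$;
\item[(S3)] the quadratic form~$\chi(a,a)$ has signature~$(N-2,2)$.
\end{description}
We call~$\kappa$ the \emph{degree}. Conditions (S1) and (S2) give~$\chi(sa,a)-\chi(a,sa)=\kappa r(a)^2$, so the degree only depends on~$(\Lambda,\chi)$.

Assume (S1), and write~$v_i=v(\epsilon_i)$. Let~$U$ be the strictly upper triangular matrix with entries~$\det(v_i,v_j)$ for~$i<j$. For~$\lambda\in\RR$ put~$G_\lambda=1+\lambda U$, so that~$G_1$ is the Gram matrix. For~$y\in\RR^2$ define~$T_y^\lambda\in\SL_2(\RR)$ by
\[
T_y^\lambda(x)=x+\lambda\det(x,y)\,y,
\]
and put~$M_\lambda=T_{v_1}^\lambda\dotsm T_{v_N}^\lambda$.

\begin{lemma}
\label{lemma:transvections}
Assume (S1), and assume that~$\chi$ is not symmetric. Then~$v\circ s=M_1\circ v$, and
\begin{equation}
\label{equation:determinant}
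\det(G_\lambda+G_\lambda^{\mathrm{t}})=2^{N-2}(2+\tr M_\lambda).
\end{equation}
\end{lemma}

\begin{proof}
Let~$s_\lambda=G_\lambda^{-1}G_\lambda^{\mathrm{t}}$, so that~$s_1=s$. For~$b\in\Lambda_\RR$ write~$s_\lambda b-b=\sum x_i\epsilon_i$, and put~$u_i=v(b)+\sum_{j>i}x_jv_j$. The~$i$th row of the identity~$G_\lambda(s_\lambda b-b)=(G_\lambda^{\mathrm{t}}-G_\lambda)b$ says that~$x_i=\lambda\det(u_i,v_i)$. Hence~$u_{i-1}=T_{v_i}^\lambda(u_i)$. As~$u_N=v(b)$ and~$u_0=v(s_\lambda b)$, we get~$v\circ s_\lambda=M_\lambda\circ v$.

If~$v(b)=0$ then all~$u_i$ and~$x_i$ vanish, so~$s_\lambda$ is the identity on~$\ker v_\RR$. The map~$v_\RR$ is surjective because~$\chi$ is not symmetric. Therefore
\[
\det(G_\lambda+G_\lambda^{\mathrm{t}})=\det(1+s_\lambda)=2^{N-2}\det(1+M_\lambda),
\]
and~$\det(1+M_\lambda)=2+\tr M_\lambda$.
\end{proof}

In the situation of the lemma, (S2) is equivalent to~$M_1=T_{(0,1)}^{-\kappa}$.

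\begin{example}
\label{example:B}
Let~$(\mathrm{B}_{m_1,\dotsc,m_k})$ be the form whose vectors~$v_i$ are
\[
(0,-m_1),\dotsc,(0,-m_k),(1,0),(2,3),(1,3).
\]
For~$k=1$ this is the form~$(\mathrm{B}_m)$ of \cite{dTVdB}. One computes~$T^1_{(1,0)}T^1_{(2,3)}T^1_{(1,3)}=T_{(0,1)}^{-9}$, so (S2) holds with~$\kappa=9-\sum m_j^2$. Moreover~$s-1$ is nilpotent of rank~2, as required in op.~cit.
\end{example}

\subsection{The winding number}
\label{subsection:winding}
The group~$\SL_2(\RR)$ acts on the circle~$\RR/\ZZ$ of rays in~$\RR^2$, oriented counterclockwise. Its universal cover acts on~$\RR$, and the kernel of the covering is generated by the element~$z$ which acts as~$x\mapsto x+1$. The translation number~$\tau(\widetilde M)=\lim_k\widetilde M^k(0)/k$ of a lift of~$M$ is continuous in~$\widetilde M$. It lies in~$\ZZ$ if and only if~$M$ fixes a ray, i.e.~$\tr M\geq2$. Applying this to~$-M$, it lies in~$\frac12+\ZZ$ if and only if~$\tr M\leq-2$.

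Let~$\widetilde T_y^\lambda$ be the lift of the one-parameter subgroup~$T_y^\lambda$. It has fixed points on~$\RR$, and~$\widetilde T_y^\lambda(x)$ is nondecreasing in~$\lambda$.

The inverse image of~$\SL_2(\ZZ)$ is the braid group on three strands. Its standard generators are~$\widetilde T^1_{(1,0)}$ and~$\widetilde T^1_{(0,1)}$, and the sixth power of their product is~$z$. The elements~$\widetilde T^1_y$ with~$y$ primitive are all conjugate. So there is a homomorphism~$\deg$ to~$\ZZ$ which sends each of them to~1, and sends~$z$ to~12. This explanation of the number~12 is taken from \cite{PRV}.

\begin{proposition}
\label{proposition:noether}
Assume (S1), (S2) and (S3). Let~$w_i\geq0$ be the greatest common divisor of~$r(\epsilon_i)$ and~$d(\epsilon_i)$. Then
\[
\kappa=12-\sum_{i=1}^Nw_i^2.
\]
\end{proposition}

\begin{proof}
If~$\chi$ were symmetric, its Gram matrix would be the identity, contrary to (S3). So lemma~\ref{lemma:transvections} applies and gives~$M_1=T_{(0,1)}^{-\kappa}$. In particular~$\kappa\in\ZZ$. Put~$\widetilde M_\lambda=\widetilde T_{v_1}^\lambda\dotsm\widetilde T_{v_N}^\lambda$. Then
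\[
\widetilde M_1=z^k\,\widetilde T_{(0,1)}^{-\kappa}
\]
for some~$k\in\ZZ$. As~$\widetilde T_{wy}^1=\widetilde T_y^{w^2}$, applying~$\deg$ gives~$\sum w_i^2=12k-\kappa$. It remains to show that~$k=1$.

Let~$P(\lambda)$ be the polynomial \eqref{equation:determinant}. It equals~$\prod_j(2+\lambda\mu_j)$, where the~$\mu_j$ are the eigenvalues of the symmetric matrix~$U+U^{\mathrm{t}}$. By (S3) none of the numbers~$2+\mu_j$ is zero and exactly two are negative. So~$P$ has exactly two roots in~$[0,1]$, counted with multiplicity.

The function~$\tau(\widetilde M_\lambda)$ is continuous and nondecreasing on~$[0,1]$, and goes from~0 to~$k$. At a root of~$P$ its value lies in~$\frac12+\ZZ$, so~$k\geq1$. Suppose that~$k\geq2$. Choose~$0=\lambda_0<\lambda_1<\dots<\lambda_4\leq1$ with~$\tau(\widetilde M_{\lambda_j})=j/2$. Then~$P(\lambda_j)>0$ for even~$j$, and~$P(\lambda_j)\leq0$ for odd~$j$. So each of the intervals~$(\lambda_0,\lambda_2)$ and~$(\lambda_2,\lambda_4)$ contains at least two roots of~$P$, counted with multiplicity. This is a contradiction.
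\end{proof}

\section{Euler forms of terminal orders}
\label{section:orders}
We now bring orders into the setting of section~\ref{section:noether}. In section~\ref{subsection:terminal} we recall their local structure. In section~\ref{subsection:ramification} we determine what finite generation of the Grothendieck group implies for the center and the ramification, and in section~\ref{subsection:rr} we compute the Euler form.

\subsection{Terminal orders}
\label{subsection:terminal}
Let~$S$ be a surface, and let~$\cA$ be a maximal order on~$S$ in~$\Mat_l(D)$, where~$D$ is a central division algebra of degree~$n$ over~$\CC(S)$. We call~$n$ the \emph{index} of~$\cA$. The sheaf~$\cA$ is locally free of rank~$n^2l^2$.

Let~$C\subset S$ be an irreducible curve, with local equation~$t$. The following description of the stalk~$\cA_C$ at its generic point is standard, see \cite{Reiner,CI}. The radical is generated by a normal element~$\pi$, and~$\pi^e\cA_C=t\cA_C$ for a divisor~$e=e_C$ of~$n$. We have
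\begin{equation}
\label{equation:residue}
\cA_C/\pi\cA_C\cong\Mat_{nl/e}(\CC(\widetilde C)),
\end{equation}
where~$\widetilde C$ is a smooth connected cyclic cover of degree~$e$ of the normalisation of~$C$. Conjugation by~$\pi$ induces a generator of its Galois group. The dual of~$\cA_C$ for the reduced trace is~$\pi^{1-e}\cA_C$.

The \emph{ramification divisor}~$\Delta$ is the reduced sum of the curves with~$e_C>1$, and the \emph{canonical divisor} is
\[
K_\cA=K_S+\sum_C\left(1-\frac1{e_C}\right)C.
\]
Computing the colength of~$\cA_C$ in its dual gives
\begin{equation}
\label{equation:c1}
\mathrm{c}_1(\cA)=-\frac{n^2l^2}{2}(K_\cA-K_S).
\end{equation}

Following \cite[\S2]{CI}, the order~$\cA$ is \emph{terminal} if
\begin{enumerate}
\item $\Delta$ has normal crossings;
\item the covers~$\widetilde C$ only ramify over the nodes of~$\Delta$;
\item at a node whose branches have indices~$e\leq e'$, both covers have ramification index~$e$.
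\end{enumerate}
Every central simple algebra over~$\CC(S)$ contains a terminal order on some blowup of~$S$. We use three consequences of the \'etale local description of terminal orders in loc.~cit. They have global dimension~2. Away from the nodes, the quotient of~$\cA$ by its prime ideal over a component~$C$ of~$\Delta$ is an Azumaya algebra on~$\widetilde C$. At a node with~$e=e'$ the completion of~$\cA$ is a matrix algebra over a skew power series ring, so it has only one simple module.

We will work under the following hypothesis.

\begin{definition}
A terminal order~$\cA$ is \emph{numerically exceptional of length~$N$} if~$\Kzero(\cA)$ is finitely generated, and its quotient~$\Lambda$ by the radical of the Euler form has an exceptional basis with~$N$ elements.
\end{definition}

This holds if~$\Db(\cA)$ has a full exceptional collection of length~$N$. It also holds if the collection is not full but its orthogonal is a phantom.

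\subsection{The center and the ramification}
\label{subsection:ramification}
\begin{lemma}
\label{lemma:center}
If~$\Kzero(\cA)$ is finitely generated, then~$p_g(S)=q(S)=0$.
\end{lemma}

\begin{proof}
The composition~$\Kzero(S)\to\Kzero(\cA)\to\Kzero(S)$ of induction and restriction is multiplication by~$[\cA]$, which is a unit of~$\Kzero(S)_\QQ$. So the rational Chow groups of~$S$ are finite-dimensional. For divisors this gives~$q=0$. For zero-cycles it gives~$p_g=0$, by Mumford's theorem \cite{Mumford}.
\end{proof}

\begin{proposition}
\label{proposition:ramification}
Let~$\cA$ be terminal, with~$\Kzero(\cA)$ finitely generated. Then every connected component of~$\Delta$ is a smooth curve of genus~1 or a cycle of rational curves (possibly an irreducible nodal curve), and~$e_C$ is constant on it. In particular~$\omega_\Delta\cong\cO_\Delta$, so~$(K_S+\Delta)\cdot C=0$ for every irreducible component~$C$ of~$\Delta$.
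\end{proposition}

\begin{proof}
Let~$C$ be a component of~$\Delta$. Choose a lattice~$V$ in the simple left module of \eqref{equation:residue} which is stable under~$\cA$ and~$\cO_{\widetilde C}$. This is a vector bundle on~$\widetilde C$ with an action of~$\cA$. As~$\cA$ has finite global dimension, we get adjoint functors
\[
i^*=-\otimes^{\mathbf{L}}_\cA V\colon\Db(\cA)\to\Db(\widetilde C),\qquad i_*=-\otimes V^\vee\colon\Db(\widetilde C)\to\Db(\cA).
\]
Near a general point of~$C$ we have~$\cA/\pi\cA\cong\mathcal{E}nd(V)$, and this quotient is resolved by~$\pi\cA\to\cA$. So for a general point~$y\in\widetilde C$ the complex~$i^*i_*\cO_y$ has cohomology~$\cO_y$ in degree~0 and~$\cO_{\sigma y}$ in degree~$-1$, where~$\sigma$ is a fixed generator of the Galois group.

Hence the classes~$y-\sigma y\in\Pic^0\widetilde C$, for general~$y$, lie in the image of the countable group~$\Kzero(\cA)$. The morphism~$y\mapsto y-\sigma y$ is therefore constant. Thus~$\sigma$ acts trivially on~$\Pic^0\widetilde C$, and~$\widetilde C$ has the same genus as the normalisation of~$C$. By the Riemann--Hurwitz formula there are two cases:
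\begin{enumerate}
\item the genus is~1, and the cover is unramified;
\item the genus is~0, and the cover has two branch points, over which it is totally ramified.
\end{enumerate}
Because~$\cA$ is terminal, the branch points are exactly the points of the normalisation which lie over nodes of~$\Delta$. In the first case~$C$ is therefore a smooth connected component of~$\Delta$. In the second case exactly two branches of~$C$ pass through nodes, so these curves form cycles. At each node both covers are totally ramified, with the same ramification index, so~$e=e'$.
\end{proof}

\subsection{The Riemann--Roch formula}
\label{subsection:rr}
\begin{proposition}
\label{proposition:euler}
Let~$\cA$ be numerically exceptional of length~$N$, and of index~$n$.
\begin{enumerate}
\item We have~$K_S^2=12-N$.
\item The Euler form on~$\Lambda$ satisfies (S1), (S2) and (S3), with degree~$\kappa=n^2K_\cA^2$.
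\item If~$w_i=0$ for some~$i$, then there is a class~$c\in\Num S$ with~$c^2=-1$ and~$K_\cA\cdot c=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first show that the classes~$[F\otimes\cA]$ with~$F\in\Kzero(S)$ span~$\Lambda_\QQ$. At the generic point of~$S$, and at the generic point of a curve, $\cA$ has only one simple module. By induction on the dimension of the support it therefore suffices to treat the simple modules at a closed point~$x$. Outside~$\Delta$ there is only one, and by proposition~\ref{proposition:ramification} the same is true at a node. At a smooth point of~$\Delta$ they have the form~$i_*\cO_y$. These all have the same class in~$\Lambda$, because~$\chi(M,i_*\cO_y)$ is the rank of~$i^*M$. So in each case the class of a simple module is a rational multiple of~$[\cO_x\otimes\cA]$.

By \eqref{equation:c1} we have~$\ch(\cA)\td(S)=n^2l^2\theta$, where~$\theta=1-\frac12K_\cA+\gamma$ for a rational multiple~$\gamma$ of the class of a point. The Riemann--Roch theorem on~$S$ gives
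\[
\chi(F\otimes\cA,F'\otimes\cA)=n^2l^2\int_S\ch(F)^\vee\ch(F')\,\theta.
\]
The integral is a nondegenerate form on~$\QQ\oplus(\Num S)_\QQ\oplus\QQ$. So~$[F\otimes\cA]\mapsto nl\ch(F)$ identifies~$\Lambda_\QQ$ with this space, and under this identification
\begin{equation}
\label{equation:rr}
\chi(a,b)=\int_Sa^\vee b\,\theta.
\end{equation}
In particular~$N=\rho(S)+2$. Now (1) follows from lemma~\ref{lemma:center} and Noether's formula on~$S$.

Write~$a=(n\,r(a),c(a),h(a))$. Then~$r$ is the length at the generic point of~$S$, so it maps~$\Lambda$ onto~$\ZZ$, and its kernel is generated by torsion modules. By \eqref{equation:residue} the module~$\cO_C\otimes\cA$ has length~$nl$ at the generic point of~$C$. So for a torsion module~$c$ is the sum of the curves in its support, weighted by the lengths. Hence~$c(a)\in\Num S$ whenever~$a\in\Lambda$ and~$r(a)=0$.

Choose~$a_0\in\Lambda$ with~$r(a_0)=1$, and define
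\[
d(a)=-nK_\cA\cdot\big(c(a)-r(a)c(a_0)\big).
\]
Formula \eqref{equation:rr} gives (S1). Applying (S1) to~$a_0$ and~$a$ shows that~$d(a)$ is an integer. The Serre automorphism is multiplication by~$\theta^\vee/\theta$. It preserves~$r$ and sends~$c$ to~$c+nrK_\cA$, which gives (S2) with~$\kappa=n^2K_\cA^2$. Finally
\[
\chi(a,a)=2n\,r(a)h(a)+n^2\gamma\,r(a)^2-c(a)^2,
\]
so (S3) follows from the Hodge index theorem. This proves (2). For (3) take~$c=c(\epsilon_i)$.
\end{proof}

\section{Comparing the two Noether formulas}
\label{section:classification}
There are two cases, depending on the intersection matrix of the irreducible components of~$\Delta$. We say that~$\Delta$ is \emph{negative semidefinite} if this matrix is, and this includes the case~$\Delta=\emptyset$. In section~\ref{subsection:rational} we show that the order is rational if~$\Delta$ is not negative semidefinite. In section~\ref{subsection:semidefinite} we use proposition~\ref{proposition:noether} to bound the length in the other case. We draw the conclusions in section~\ref{subsection:main}.

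\subsection{Rational orders}
\label{subsection:rational}
\begin{definition}
\label{definition:rational}
A terminal order~$\cA$ of index~$n\geq2$ is \emph{rational} if~$S$ is a rational surface, and there is a birational morphism~$p\colon S\to T$ onto a surface, which is an isomorphism near~$\Delta$, such that~$p(\Delta)\in|-K_T|$.
\end{definition}

\begin{lemma}
\label{lemma:structure}
Let~$\cA$ be rational, and let~$p$ be a composition of~$b$ blowups. Then~$\cA$ is Morita equivalent to~$p^*\mathcal{B}$, where~$\mathcal{B}$ is a terminal order on~$T$ ramified along~$p(\Delta)$. If~$\cA$ is numerically exceptional of length~$N$, then its degree is
\begin{equation}
\label{equation:rational-degree}
\kappa=12-N-(n^2-1)b.
\end{equation}
\end{lemma}

\begin{proof}
Let~$\mathcal{B}$ be a maximal order on~$T$ in~$\Mat_l(D)$. It has the same ramification data as~$\cA$, so it is terminal, and it is Azumaya at the centers of~$p$. Hence~$\cA'=p^*\mathcal{B}$ is terminal too. The bimodule~$(\cA\cA')^{\vee\vee}$ is reflexive, so it is locally projective on both sides, as both orders have global dimension~2. By maximality each order is its endomorphism algebra over the other. So it defines a Morita equivalence.

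An anticanonical divisor on a rational surface is connected, so by proposition~\ref{proposition:ramification} all components of~$\Delta$ have the same index~$e$. The Brauer group of~$S$ is trivial, so~$D$ has period~$e$, and~$e=n$ by de Jong's period-index theorem \cite{dJ}. Thus~$nK_\cA=nZ-\Delta$, where~$Z=K_S+\Delta=K_S-p^*K_T$. We have~$Z^2=-b$, $Z\cdot\Delta=0$ and~$\Delta^2=K_S^2+b$. Now apply proposition~\ref{proposition:euler}.
\end{proof}

\begin{remark}
Contracting $(-1)$-curves, and performing elementary transformations at smooth points of the ramification, takes~$(T,p(\Delta))$ to~$\PP^2$ with a cubic curve. So a rational order is birational to an order on~$\PP^2$ ramified along a cubic, which is the shape of the noncommutative planes finite over their center. This explains the terminology.
\end{remark}

\begin{proposition}
\label{proposition:indefinite}
Let~$\cA$ be terminal, with~$\Kzero(\cA)$ finitely generated. If~$\Delta$ is not negative semidefinite, then~$\cA$ is rational, and~$K_\cA$ is not nef.
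\end{proposition}

\begin{proof}
The intersection matrix of some connected component~$\Delta_1$ has a positive eigenvalue. By the Perron--Frobenius theorem its largest eigenvalue has an eigenvector with positive entries. Approximating this vector we find an effective divisor~$H$ with support~$\Delta_1$, such that~$H\cdot C>0$ for every component~$C$ of~$\Delta_1$. Then~$H$ is nef and~$H^2>0$.

By proposition~\ref{proposition:ramification} we have~$(K_S+\Delta)\cdot H=0$. So both~$K_S\cdot H$ and~$K_\cA\cdot H$ are negative. Together with~$q(S)=0$ this shows that~$S$ is rational.

As~$p_g=q=0$, the adjunction sequence shows that~$h^0(K_S+\Delta)=h^0(\omega_\Delta)$ is the number of connected components of~$\Delta$. Let~$Z\in|K_S+\Delta|$. Every component of~$Z$ is orthogonal to~$H$. By the Hodge index theorem the linear system has no moving part, so~$h^0(K_S+\Delta)=1$ and~$\Delta=\Delta_1$. By the choice of~$H$, a curve orthogonal to it is disjoint from~$\Delta$.

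If~$Z\neq0$ then~$K_S\cdot Z=Z^2<0$. So~$Z$ has a component~$E$ with~$K_S\cdot E<0$ and~$E^2<0$, i.e.~a $(-1)$-curve. Contracting it changes neither a neighbourhood of~$\Delta$ nor the equalities~$p_g=q=0$. We can therefore repeat the argument until~$Z=0$.
\end{proof}

\subsection{Negative semidefinite ramification}
\label{subsection:semidefinite}
\begin{proposition}
\label{proposition:semidefinite}
Let~$\cA$ be numerically exceptional of length~$N$, and of index~$n\geq2$. Assume that~$\Delta$ is negative semidefinite. Then~$N\geq12$. If~$n$ is odd, then moreover~$K_\cA^2\leq0$.
\end{proposition}

\begin{proof}
Let~$\Delta_j$ be the connected components of~$\Delta$, with indices~$e_j$. By proposition~\ref{proposition:ramification} we have~$\delta_j:=-\Delta_j^2=K_S\cdot\Delta_j\geq0$, and therefore
\begin{equation}
\label{equation:lower-bound}
\kappa=n^2K_\cA^2=n^2\Big(K_S^2+\sum_j(1-e_j^{-2})\delta_j\Big)\geq n^2K_S^2.
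\end{equation}

Suppose that~$\kappa>0$. If all~$w_i$ were nonzero, then propositions~\ref{proposition:noether} and~\ref{proposition:euler} would give
\[
\kappa\leq12-N=K_S^2\leq\kappa/n^2,
\]
which is impossible. So there is a class~$c\in\Num S$ with~$c^2=-1$ and~$K_\cA\cdot c=0$. The integer~$K_S\cdot c$ is odd, because it is congruent to~$c^2$ modulo~2. Hence~$\Delta\neq\emptyset$. Moreover
\[
0=nK_\cA\cdot c=nK_S\cdot c+\sum_j(n-n/e_j)\,\Delta_j\cdot c,
\]
and for odd~$n$ the right hand side is odd. So~$n$ is even, which proves the second statement.

Now suppose that~$N\leq11$, i.e.~that~$K_S^2\geq1$. Then~$\kappa>0$ by \eqref{equation:lower-bound}, so the previous paragraph applies. Proposition~\ref{proposition:noether} gives~$\kappa\leq12$. As~$n$ is even this forces~$n=2$, and
\[
\kappa=4K_S^2+3\delta\leq12,\qquad\text{where }\delta=-\Delta^2=K_S\cdot\Delta.
\]
If~$\delta=0$ then~$\Delta$ would be numerically trivial by the Hodge index theorem. So~$\delta$ is~1 or~2.

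Put~$Z=K_S+\Delta$ and~$u=Z\cdot c$. Then~$Z\cdot\Delta=0$ and~$Z^2=K_S^2+\delta>\delta$. From~$2K_\cA=2Z-\Delta$ we get~$\Delta\cdot c=2u$, so~$u=-K_S\cdot c$ is odd. The orthogonal of~$Z$ and~$\Delta$ is negative definite, so projecting~$c$ onto their span gives
\[
-1=c^2\leq\frac{u^2}{Z^2}-\frac{4u^2}{\delta}<-\frac{3u^2}{\delta}\leq-\frac32.
\]
This is a contradiction.
\end{proof}

\subsection{The rationality theorem}
\label{subsection:main}
Combining propositions~\ref{proposition:indefinite} and~\ref{proposition:semidefinite} with lemma~\ref{lemma:structure} we obtain the main result.

\begin{theorem}
\label{theorem:main}
Let~$\cA$ be a terminal order of index~$n\geq2$ on a surface~$S$. Assume that~$\Db(\cA)$ has a full exceptional collection of length~$N\leq11$, or only that~$\cA$ is numerically exceptional of length~$N\leq11$.

Then~$\cA$ is rational. In particular it is Morita equivalent to~$p^*\mathcal{B}$, where~$\mathcal{B}$ is a terminal order on a rational surface~$T$ ramified along an anticanonical divisor, and~$p\colon S\to T$ is a composition of blowups outside this divisor.
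\end{theorem}

For orders of general type the same propositions give a statement in every length.

\begin{corollary}
Let~$\cA$ be a terminal order of odd index~$n\geq3$, with~$K_\cA$ nef and big. Then~$\Db(\cA)$ has no full exceptional collection.
\end{corollary}

\begin{proof}
Suppose that it has one. As~$K_\cA$ is nef, $\Delta$ is negative semidefinite by proposition~\ref{proposition:indefinite}. Then~$K_\cA^2>0$ contradicts proposition~\ref{proposition:semidefinite}.
\end{proof}

We can now answer the question from the introduction for terminal orders.

\begin{corollary}
\label{corollary:four}
Let~$\cA$ be a terminal order of index~$n\geq2$ with a full exceptional collection of length~4. Then one of the following holds.
\begin{enumerate}
\item The center is a Hirzebruch surface, the ramification is anticanonical, and the Euler form has type~(A) or~$(\mathrm{B}_1)$.
\item Up to Morita equivalence, $\cA$ is the pullback of an order on~$\PP^2$ ramified along a cubic to the blowup in a point outside the cubic, as in \cite{BP}. The Euler form has type~$(\mathrm{B}_n)$.
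\end{enumerate}
\end{corollary}

\begin{proof}
The surface~$S$ is rational of Picard rank~2. So either~$b=0$, or~$b=1$ and~$T=\PP^2$. By \eqref{equation:rational-degree} the degree is~8, respectively~$9-n^2$. By \cite[theorem~A]{dTVdB} the Euler form has type~(A) or~$(\mathrm{B}_m)$, and these have degree~8 and~$9-m^2$.
\end{proof}

In length~4 every form~$(\mathrm{B}_m)$ with~$m\geq1$ comes from an order. This does not continue.

\begin{corollary}
\label{corollary:five}
No terminal order has a full exceptional collection with Euler form~$(\mathrm{B}_{2,3})$.
\end{corollary}

\begin{proof}
This form has rank~5, and degree~$-4$ by example~\ref{example:B}. For an order of index~1 the degree would be~$K_S^2=7$. For index~$n\geq2$, theorem~\ref{theorem:main} and \eqref{equation:rational-degree} would give~$(n^2-1)b=11$, which has no solution.
\end{proof}

\section{Dolgachev surfaces as quaternion orders}
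\label{section:dolgachev}
We now show that the second case of section~\ref{section:classification} does occur in length~12. In section~\ref{subsection:construction} we use a Fourier--Mukai transform to exchange a double fibre of an elliptic surface for the ramification of a quaternion order. This adapts the twisted transforms of C\u{a}ld\u{a}raru \cite{Cal}. Closely related equivalences appear in the work of Ingalls and Kuznetsov on Enriques surfaces \cite{IK}, and of Rains on noncommutative rational surfaces \cite{Rains}. In section~\ref{subsection:conic} we compare the associated conic bundles, using the Fourier--Mukai partners of rational elliptic surfaces found by Uehara \cite{Uehara}.

\subsection{Construction of the orders}
\label{subsection:construction}
Let~$J\to\PP^1$ be a rational elliptic surface with a section and~12 nodal fibres, and let~$J_\eta$ be its generic fibre. We recall some Ogg--Shafarevich theory from \cite[chapter~V]{CD}. The group~$\mathrm{H}^1(\CC(t),J_\eta)$ is the direct sum of its local versions, and the summand at a point with smooth fibre is~$(\QQ/\ZZ)^2$. Let~$\xi$ be a class supported at such points~$t_i$, with components of order~$m_i$. The relatively minimal model~$Y_\xi$ of the torsor has~$p_g=q=0$. It has a multiple fibre~$m_iF_i$ with~$F_i$ smooth over~$t_i$, and the same fibres as~$J$ elsewhere. If~$F$ is the class of a fibre, then
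\[
K_{Y_\xi}=-F+\sum_i(m_i-1)F_i.
\]
The torsor of degree~$k$ line bundles on the generic fibre has class~$k\xi$. Bridgeland \cite{Bridgeland} proved that
\begin{equation}
\label{equation:bridgeland}
\Db(Y_\xi)\cong\Db(Y_{k\xi})\qquad\text{if $k$ is prime to the order of $\xi$.}
\end{equation}

Fix an odd integer~$m\geq3$, and take~$\xi=\xi_1+\xi_2$ with~$m_1=m$ and~$m_2=2$. Then~$Y_\xi$ is a Dolgachev surface of type~$(2,m)$. The surface~$S_\xi:=Y_{2\xi}=Y_{2\xi_1}$ has a single multiple fibre~$mF_1$, and it is rational because~$K_{S_\xi}=-F_1$. Let~$\Delta\sim mF_1$ be its fibre over~$t_2$, which is smooth.

\begin{proposition}
\label{proposition:dolgachev}
There is a terminal order~$\cA_\xi$ on~$S_\xi$ in a quaternion division algebra, with ramification divisor~$\Delta$, such that~$\Db(\cA_\xi)\cong\Db(Y_\xi)$.
\end{proposition}

\begin{proof}
Write~$Y=Y_\xi$. Let~$\mathcal{P}$ be the root stack of~$\PP^1$ of order~$m_i$ at~$t_i$. The elliptic fibration lifts to~$Y\to\mathcal{P}$. This morphism has no multiple fibres, so \'etale locally on~$\mathcal{P}$ it is isomorphic to the pullback of~$J$. Let~$\mathcal{S}\to\mathcal{P}$ be the relative moduli space of torsion-free sheaves of rank~1 and degree~2 on its fibres.

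\'Etale locally on~$\mathcal{P}$, the space~$\mathcal{S}$ is again the pullback of~$J$, there is a universal sheaf, and this sheaf induces a derived equivalence \cite{Bridgeland,BK}. As in \cite{Cal} the local universal sheaves glue to a sheaf on~$Y\times_{\mathcal{P}}\mathcal{S}$ which is twisted by a class coming from~$\mathcal{S}$. The resulting functor is an equivalence, because one can check locally on~$\mathcal{P}$ that the unit and counit of the adjunction are isomorphisms. The pushforward of the universal sheaf to~$\mathcal{S}$ is a twisted vector bundle~$W$ of rank~2. With~$\mathcal{E}=\mathcal{E}nd(W)$ we obtain
\[
\Db(Y)\cong\Db(\mathcal{S},\mathcal{E}).
\]
The Brauer--Severi scheme of~$\mathcal{E}$ parametrises effective divisors of degree~2 on the smooth fibres of~$Y\to\mathcal{P}$.

Consider a chart~$t=u^{m_i}$ of~$\mathcal{P}$, where~$t$ is a local coordinate at~$t_i$. The group~$\ZZ/m_i$ acts freely on the pullback of~$Y$, and commutes with the action of~$J$. So a generator acts on the central fibre as translation by a point~$a_i$ of order~$m_i$, and on the central fibre of the pullback of~$\mathcal{S}$ as translation by~$2a_i$. The latter action is free for~$i=1$ and trivial for~$i=2$. Hence the coarse space of~$\mathcal{S}$ is the relatively minimal surface~$S_\xi$, and~$\mathcal{S}$ is its square root stack along~$\Delta$. Let~$\cA_\xi$ be the pushforward of~$\mathcal{E}$ to~$S_\xi$. It is Azumaya outside~$\Delta$.

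A point of~$\Delta$ corresponds to a pencil of divisors of degree~2, on which the stabiliser acts as translation by~$a_2$. The fixed divisors are the pairs~$\{x,x+a_2\}$. There are two in each pencil, and together they form a connected \'etale double cover of~$\Delta$. So \'etale locally on~$S_\xi$ we have~$\mathcal{E}=\Mat_2(\cO[u])$ with~$u^2=t$, where the involution acts by~$u\mapsto-u$ and by conjugation with~$\operatorname{diag}(1,-1)$. This gives
\[
\cA_\xi=\begin{pmatrix}\cO&u\cO\\u\cO&\cO\end{pmatrix}\cong\begin{pmatrix}\cO&\cO\\t\cO&\cO\end{pmatrix}.
\]
In this description $\mathcal{E}$-modules correspond to $\ZZ/2$-graded $\cO[u]$-modules, and~$\mathcal{E}$ corresponds to the projective generator~$\cO[u]\oplus\cO[u](1)$. Hence pushforward is an equivalence from~$\mathcal{E}$-modules to~$\cA_\xi$-modules.

Finally~$\cA_\xi$ is locally free. At the generic point of~$\Delta$ it is hereditary, and its quotient by the radical is the function field of the connected double cover found above. So~$\cA_\xi$ is a maximal order ramified exactly along~$\Delta$, and it is terminal.
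\end{proof}

\begin{corollary}
\label{corollary:sharp}
There is a terminal order of index~2 which is numerically exceptional of length~12, and which is not rational.
\end{corollary}

\begin{proof}
Take~$m=3$. A Dolgachev surface of type~$(2,3)$ has a finitely generated Grothendieck group \cite{BKL}, and a numerically exceptional collection of maximal length~12 \cite[theorem~3.10]{Vial}. So~$\cA_\xi$ is numerically exceptional of length~12. For a rational order no multiple of~$K_S+\Delta$ moves, whereas here~$m(K_{S_\xi}+\Delta)\sim(m-1)\Delta$.
\end{proof}

\subsection{Comparing the conic bundles}
\label{subsection:conic}
By Artin and Mumford \cite{AM}, the Brauer--Severi scheme of~$\cA_\xi$ is a standard conic bundle~$X_\xi\to S_\xi$ with discriminant~$\Delta$. So~$X_\xi$ is a smooth projective threefold, and it is rationally connected. Its even Clifford algebra is~$\cA_\xi$ \cite{CI2}, so the semiorthogonal decomposition of \cite{Kuz08} reads
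\begin{equation}
\label{equation:sod}
\Db(X_\xi)=\langle\Db(\cA_\xi),\Db(S_\xi)\rangle.
\end{equation}

We will use Sarkisov's theorem \cite{Sarkisov}, see also \cite{Prokhorov}. It says that if~$X\to S$ is a standard conic bundle with~$|4K_S+\Delta|\neq\emptyset$, then every birational map from~$X$ to a conic bundle~$X'\to S'$ lies over a birational map from~$S$ to~$S'$.

\begin{theorem}
\label{theorem:conic}
There are arbitrarily large finite sets of standard conic bundles over rational surfaces which are pairwise non-birational, such that their bases are derived equivalent and their even Clifford algebras are derived equivalent.
\end{theorem}

\begin{proof}
Let~$m\geq5$ be odd. The automorphisms of~$\PP^1$ which preserve the~12 critical values of~$J$ form a finite group. Choose~$t_1$ so that no nontrivial element of this group fixes it. We consider the threefolds~$X_{k\xi}$ with~$k$ prime to~$2m$. By \eqref{equation:bridgeland} and proposition~\ref{proposition:dolgachev}, both components of \eqref{equation:sod} are independent of~$k$ up to equivalence. It suffices to show that~$k\equiv\pm k'$ modulo~$m$ whenever~$X_{k\xi}$ and~$X_{k'\xi}$ are birational, as this gives at least~$\varphi(m)/2$ birational classes.

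Denote their bases and discriminants by~$(S,\Delta)$ and~$(S',\Delta')$. The divisor~$4K_S+\Delta\sim(m-4)F_1$ is effective. So Sarkisov's theorem gives a birational map~$g\colon S\dashrightarrow S'$ which identifies the generic conics, and therefore the quaternion algebras. The curve~$\Delta$ has genus~1, so~$g$ does not contract it. Its image is a ramification curve, hence equals~$\Delta'$.

Take a common resolution~$\widehat S$, and let~$\widehat\Delta$ be the common strict transform of~$\Delta$ and~$\Delta'$. As~$\Delta$ is smooth, $K_{\widehat S}+\widehat\Delta$ is the sum of the pullback of~$K_S+\Delta$ and an effective exceptional divisor. The same holds for~$S'$. So~$g$ identifies~$|m(K_S+\Delta)|=|(m-1)\Delta|$ with~$|(m-1)\Delta'|$, and it preserves the elliptic fibrations.

By the uniqueness of relatively minimal models~$g$ is an isomorphism. The induced automorphism of~$\PP^1$ fixes~$t_1$ and preserves the~12 critical values, so it is the identity. Hence the torsors with classes~$2k\xi_1$ and~$2k'\xi_1$ are isomorphic as curves over~$\CC(t)$. These classes then differ by an automorphism of the elliptic curve~$J_\eta$, which is~$\pm1$ because the $j$-invariant is not constant. So~$k\equiv\pm k'$ modulo~$m$.
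\end{proof}

Observe that the theorem concerns the components of \eqref{equation:sod}. We do not claim that the categories~$\Db(X_{k\xi})$ are equivalent.

\subsection{Final remarks}
\paragraph{Longer collections}
We expect that every terminal order of index~$n\geq2$ with a full exceptional collection is rational, but we have not proved this beyond length~11. By corollary~\ref{corollary:sharp} a proof needs more than the Grothendieck group. By proposition~\ref{proposition:dolgachev} the case of length~12 already contains Orlov's conjecture for the Dolgachev surfaces~$Y_\xi$.

\paragraph{Other surfaces}
Our method says nothing new about commutative surfaces, because for~$n=1$ the two Noether formulas are compatible. Nor does it apply to surfaces which are not finite over their center. We have also not considered the converse of theorem~\ref{theorem:main}. For constructions of exceptional collections on noncommutative rational surfaces, and on their blowups outside the ramification, we refer to \cite{Rains,BP}.

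\end{document}
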